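\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\prsec}[1]{\noindent\textit{#1.---}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Nt}{N_{\mathrm{tok}}}
\newcommand{\Hh}{\hat{\mathcal{H}}}

\begin{document}

\title{\textbf{Exact imaginary-time cooling with a single weight-shared transformer layer}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Physics-inspired transformer quantum states (PITQS) iterate one Transformer layer and interpret the iteration as cooling in a latent space. So far this interpretation and the accuracy of the ansatz rest on numerical evidence.
We prove that the same architecture, with token dimension 16 and one attention head, can carry out the physical cooling of any qubit Hamiltonian.
We give explicit weights, of polynomial bit length, for which the output at a sequence of depths is $(1-\delta\Hh)^k|\phi\rangle$ up to any prescribed horizon and tolerance. No spectral gap or sign rule is assumed.
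For the $10\times10$ $J_1$-$J_2$ Heisenberg model, 4{,}081 parameters therefore suffice to come arbitrarily close to the exact ground-state energy, and hence to go below the best published variational state. The original PITQS used 44{,}890 to 143{,}010 parameters.
The result concerns representation: the required depth is exponential and the arithmetic is far beyond double precision. Polynomial depth is impossible in this generality unless QMA lies in the polynomial hierarchy.
\end{abstract}

\maketitle

\prsec{Introduction}Neural quantum states (NQS)~\cite{carleo} are among the most accurate variational descriptions of frustrated magnets. Transformer-based NQS (TQS)~\cite{viteritti,rende} perform particularly well, but they typically contain $10^5$--$10^6$ parameters.

Yamazaki \textit{et al.}~\cite{pitqs} recently read the depth of a TQS as a latent imaginary time and tied the weights of all layers. On the $10\times10$ $J_1$-$J_2$ benchmark, their physics-inspired transformer quantum states (PITQS) reach an energy per site of $-0.49697(9)$ with $44{,}890$ parameters and $-0.49741(3)$ with $143{,}010$. The best value we know for any ansatz is $-0.4976960(3)$~\cite{record}.

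These results leave two questions open. First, latent imaginary-time evolution (LITE) is an analogy. It is generated by a nonlinear map on tokens, and it has not been shown to reproduce evolution under the physical Hamiltonian. Second, the best energy in Ref.~\cite{pitqs} came from a wider layer. It is not known whether a layer of fixed width has an accuracy floor that no depth can remove.

In this Letter, we answer both questions without modifying the architecture. We construct a layer of width 16 whose iteration sums the imaginary-time path expansion of a given Hamiltonian, one path after another and with all signs included. The parameter count depends on neither the imaginary time nor the target accuracy, so there is no floor. The weights are written down from the terms of the Hamiltonian and one starting configuration. All results are analytical.

\prsec{Latent imaginary-time evolution}We use the Lie--Trotter PITQS of Ref.~\cite{pitqs}. A configuration $n\in\{0,1\}^N$ is divided into $\Nt=N/4$ patches of four spins. A shared affine encoder maps each patch to a token $z_i\in\mathbb{R}^d$. The layer
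\begin{equation}
\tilde z=z+\Delta\tau\,\hat{\mathcal K}_\theta[z],\qquad
z'=\tilde z+\Delta\tau\,\hat{\mathcal V}_\theta[\tilde z]
\label{eq:layer}
\end{equation}
is applied $L$ times, so the latent imaginary time is $\beta=L\Delta\tau$. With one head ($n_h=1$), the factored attention and the feed-forward network are
\begin{align}
\hat{\mathcal K}_\theta[z]_i&=\sum_{i'}\alpha_{ii'}\,\mathrm{LN}(z_{i'})W_vW_o,\\
\hat{\mathcal V}_\theta[z]_i&=\mathrm{GELU}\bigl(\mathrm{LN}(z_i)W_1+b_1\bigr)W_2+b_2 .
\end{align}
Here LN is layer normalization, and there are $4d$ hidden neurons. The kernel $\alpha$ is either unconstrained or translation invariant. From $\zeta=\sum_i z_i(\beta)$ the decoder forms
\begin{equation}
\Psi_\theta^{(L)}(n)=\prod_{a=1}^{d}\cosh\bigl(w_a^\top\zeta+\tilde b_a\bigr),
\label{eq:decoder}
\end{equation}
with complex $w_a$ and $\tilde b_a$.

We write the physical Hamiltonian as
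\begin{equation}
\Hh=\frac1\nu\sum_{a=1}^{S}\hat h_a ,
\label{eq:H}
\end{equation}
where $\nu>0$, each $\hat h_a$ is a Pauli string with a sign, and repetitions are allowed. Every Hamiltonian with rational Pauli coefficients has this form, and other coefficients can be rounded. Lattice fermions are included through the Jordan--Wigner transformation. Let $B$ be the smallest power of two exceeding $2S$, and set
\begin{equation}
\delta=\frac{\nu}{B-S},\qquad
|\psi_k\rangle=\frac{(1-\delta\Hh)^k|\phi\rangle}{\|(1-\delta\Hh)^k|\phi\rangle\|}.
\label{eq:psi}
\end{equation}
Since $\|\delta\Hh\|<1$, this is a stable discretization of physical cooling over the time $k\delta$. It is a polynomial in $\Hh$, so its limit has no Trotter bias.

The initial state is specified by a configuration $n_0$. For the unconstrained kernel, $|\phi\rangle=|n_0\rangle$. If $\Hh$ is invariant under patch translations, we may instead use the translation-invariant kernel. Then $|\phi\rangle$ is the normalized sum of the patch translates of $|n_0\rangle$.

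\medskip
\noindent\textbf{Theorem.} \textit{Fix $\Hh$, $n_0$, an integer horizon $K\ge1$, and a tolerance $0<\eta<1$. There are explicit weights $\theta$ with $d=16$, $n_h=1$, $\Delta\tau=1/2$, and depths $L_0<\dots<L_K$ with}
\begin{equation}
L_k\le4(N+2)(K+1)B^{k+1},
\label{eq:depth}
\end{equation}
\textit{such that for every $k\le K$}
\begin{equation}
\left\|\frac{-\ii\,|\Psi_\theta^{(L_k)}\rangle}{\|\Psi_\theta^{(L_k)}\|}-|\psi_k\rangle\right\|\le\eta .
\label{eq:main}
\end{equation}
\textit{The real and imaginary parts of all weights are dyadic rationals with $O(p)$ bits, where}
\begin{equation}
p=O\bigl(N(B+K)+K\log B+\log(1/\eta)\bigr),
\label{eq:bits}
\end{equation}
\textit{and $O(p)$-bit arithmetic suffices for Eq.~(\ref{eq:main}).}
\medskip

Let $E_0$ be the ground-state energy, taken within the translation-invariant sector if that kernel is used. Let $\gamma$ be the weight of $|\phi\rangle$ in the corresponding ground space.

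\medskip
\noindent\textbf{Corollary.} \textit{At least one $n_0$ gives $\gamma\ge2^{-N}$. The energies of $|\psi_k\rangle$ are nonincreasing in $k$, and for $\gamma>0$ the PITQS energy obeys}
\begin{equation}
E(L_k)-E_0\le\frac{2\ln(1/\gamma)}{(2k+1)\delta}+2\eta\|\Hh\| .
\label{eq:energy}
\end{equation}
\textit{If the gap above $E_0$ is $\Delta$, the weight of $|\psi_k\rangle$ outside the ground space is at most $\gamma^{-1}e^{-k\delta\Delta}$.}
\medskip

In particular, consider any Hamiltonian with polynomially many Pauli terms of bounded strength. An energy error $\varepsilon$ is then reached at width 16 with $\mathrm{poly}(N,1/\varepsilon)$ bits per weight.

\prsec{Relation to existing NQS}The closest results are the deep Boltzmann machines of Refs.~\cite{gao,cni}, which also represent imaginary-time evolution. Their size grows with the imaginary time, and an amplitude is a sum over hidden spins that must be performed outside the network. Here the size is fixed, and the ordinary forward pass returns the amplitude.

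Rigorous constructions of feed-forward NQS require structure in the target, such as short-range conditional correlations~\cite{yang} or small Walshness~\cite{paul}. They are efficient when they apply, but their size depends on the accuracy. Our theorem needs no such structure and pays in depth.

\prsec{Exact cooling in latent space}Define $\hat g_a=-\hat h_a$ for $1\le a\le S$, and $\hat g_a=1$ for the other indices in $\{0,\dots,B-1\}$. In particular, $\hat g_0=\hat g_{B-1}=1$. Then
\begin{equation}
\hat G=\sum_{a=0}^{B-1}\hat g_a=(B-S)(1-\delta\Hh).
\end{equation}
As in series-expansion Monte Carlo~\cite{sse}, we expand $\hat G^k$ into operator strings. An integer $m<B^K$, with base-$B$ digits $a_1,\dots,a_K$ from most to least significant, labels the path $\hat P_m=\hat g_{a_K}\cdots\hat g_{a_1}$. Leading zeros act as identities, and therefore
\begin{equation}
\sum_{m=0}^{B^k-1}\hat P_m=\hat G^k\qquad(0\le k\le K).
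\label{eq:paths}
\end{equation}
A single counter running through $m=0,1,2,\dots$ thus produces every power of $\hat G$ in turn. Each path maps a basis state to one basis state with a phase, so it can be followed with little memory.

To follow it, write $\hat g_a=\ii^{\kappa_0+2\kappa_1}X^uZ^v$ with $\kappa_0,\kappa_1\in\{0,1\}$ and $u,v\in\{0,1\}^N$. We store the vector $(-1)^s\ii^r|n\rangle$ as a bit $s$ and a string $x=(n,1,r)$ of length $N'=N+2$. After extending $u$ to $(u,0,\kappa_0)$ and $v$ to $(v,\kappa_1,\kappa_0)$, the action of $\hat g_a$, including its phase, is
\begin{equation}
s\leftarrow s+v\cdot x \pmod 2,\qquad x\leftarrow x\oplus u .
\label{eq:action}
\end{equation}

We identify bit strings with integers, with the most significant bit first. Assign to $\hat g_a$ the block $(v_1,u_1,\dots,v_{N'},u_{N'})$, and let the integer $T$ be the concatenation of blocks $0,\dots,B-1$. Finally, put
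\begin{equation}
Q=2^{2N'B},\qquad U=2^{N'-1},\qquad C=B^{K+1}.
\end{equation}

\begin{table*}[t]
\caption{The program run by each token, one row per layer. All right-hand sides and tests use the values before the step. We write $\bar t=\mathbb I[t\ge Q]$, $\bar x=\mathbb I[x\ge U]$, $\bar c=\mathbb I[c\ge C]$, and $F_\mu=\mathbb I[2x+s\ge8n_0+4+\mu]$. ``Pop'' means $t\leftarrow2t-2Q\bar t$. The last two columns count the threshold tests and the registers whose increment has a linear part.}
\begin{ruledtabular}
\begin{tabular}{cllcc}
$q$ & Updates & Next $q$ & Tests & Linear\\
\hline
0 & $A_{\rm R}\leftarrow A_{\rm R}+F_0-2F_1+F_2$,\quad $A_{\rm I}\leftarrow A_{\rm I}+F_2-2F_3+F_4$, & 1 & 5 & 3\\
  & $x\leftarrow4y+2$,\quad $s\leftarrow0$,\quad $c\leftarrow Bm+B-1$,\quad $m\leftarrow m+1$ & & &\\
1 & $t\leftarrow T$,\quad $c\leftarrow Bc$ & 2 if $c\ge1$, else 0 & 1 & 2\\
2 & $c\leftarrow c-C\bar c$,\quad $j\leftarrow j+2N'\bar c$ & 2 if $\bar c=1$, else 3 & 1 & 0\\
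3 & pop,\quad $j\leftarrow j-\mathbb I[j\ge1]$ & 3 if $j\ge1$, else 4 & 2 & 1\\
4 & pop & 5 if $\bar t=1$, else 6 & 1 & 1\\
5 & $s\leftarrow s+\bar x$ & 6 & 1 & 0\\
6 & pop,\quad $s\leftarrow s-2\,\mathbb I[s\ge2]$ & 7 if $\bar t=1$, else 8 & 2 & 1\\
7 & $x\leftarrow x+U-2U\bar x$ & 8 & 1 & 0\\
8 & $x\leftarrow2x-(2U-1)\bar x$,\quad $j\leftarrow j+1-N'\,\mathbb I[j\ge N'-1]$ & 1 if $j\ge N'-1$, else 4 & 2 & 1
\end{tabular}
\end{ruledtabular}
\label{tab:program}
\end{table*}

Each token holds ten integer registers, $e,y,x,s,t,c,m,j,A_{\rm R},A_{\rm I}$, and four bits that encode an instruction label $q$. The encoder writes the four spins of the patch into $e\in\{0,\dots,15\}$, and everything else starts at zero. In every layer, $\hat{\mathcal K}_\theta$ assembles the whole configuration in $y$. Then $\hat{\mathcal V}_\theta$ executes one row of Table~\ref{tab:program} and clears $y$.

\medskip
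\noindent\textbf{Lemma.} \textit{Suppose that $y=n$ whenever a row is executed. Let $L_k$ be the step at which row 0 is executed for the $(B^k+1)$th time. For $k\le K$, the number $L_k$ is independent of $n$ and satisfies Eq.~(\ref{eq:depth}), and after this step}
\begin{equation}
A_{\rm R}-\ii A_{\rm I}=\langle n|\hat G^k|n_0\rangle .
\label{eq:acc}
\end{equation}

\noindent\textit{Proof.} Row 0 loads $x=(n,1,0)$ and $s=0$. It also loads $c$ with the digits $a_1,\dots,a_K,B-1$ of the current path, followed by a nonzero end marker that acts as the identity.

Rows 1 and 2 remove the leading digit $a$ from $c$, reload $t=T$, and raise $j$ from 0 to $2N'a$. Since $T<Q$, the register $t$ starts with one padding zero. Row 3 pops $2N'a+1$ bits and returns $j$ to 0, so block $a$ is now at the front of $t$.

Rows 4--8 are then traversed $N'$ times. Each pass adds $\bar x$ to $s$ modulo 2 if the current bit of $v$ is 1. It next flips the leading bit of $x$ if the current bit of $u$ is 1, and finally rotates $x$ by one place. After $N'$ passes, $x$ is back in its original alignment, $j=0$, and Eq.~(\ref{eq:action}) has been applied.

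Because of the end marker, $c$ first vanishes when all $K+1$ digits have been removed. Control then returns to row 0, with $(x,s)$ representing $\hat P_m|n\rangle$. The quantity $2x+s-8n_0-4$ equals $2r+s$ if the stored configuration is $n_0$, and lies outside $\{0,1,2,3\}$ otherwise. For the values $0,1,2,3$, row 0 adds $1,-1,\ii,-\ii$ to $A_{\rm R}+\ii A_{\rm I}$, and for all other values it adds zero. It therefore adds $\langle n_0|\hat P_m|n\rangle$. At its very first execution $x=s=0$, and it adds nothing. Equation~(\ref{eq:acc}) follows from Eq.~(\ref{eq:paths}) and $\hat G^\dagger=\hat G$.

The branches depend only on $c$, $t$, and $j$, so the timing is independent of $n$. One digit takes at most $1+B+[2N'(B-1)+1]+5N'\le3N'B$ steps, as $B\ge4$ and $N'\ge6$. One path takes at most $2+3N'B(K+1)$ steps, which gives Eq.~(\ref{eq:depth}). \hfill$\square$
\medskip

It remains to run this program in the smooth layer of Eq.~(\ref{eq:layer}). Two constant coordinates make LN almost linear on the other 14, and 60 of the 64 hidden neurons implement the table. One decoder factor, $\cosh(u+\ii\pi/2)=\ii\sinh u$, reads out the accumulated amplitude for small $u$.

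The main difficulty is that the layer is expanding and is iterated exponentially many times. A Lipschitz estimate would demand exponentially many bits. The program avoids this because every register that is ever amplified is overwritten in each path, while errors in the others only add. The Supplemental Material gives the weights and completes the proofs of the Theorem and the Corollary.

\begin{table}[t]
\caption{Energies per site of the periodic $10\times10$ $J_1$-$J_2$ model at $J_2/J_1=0.5$. The first three rows are published numerical results. The last two are proved bounds, valid for every $\varepsilon>0$ at sufficient depth and precision. Here $e_0$ is the exact energy per site, and $e_0^{\rm inv}$ is the lowest one in the sector invariant under patch translations.}
\begin{ruledtabular}
\begin{tabular}{lcr}
Ansatz & Energy per site & $N_p$\\
\hline
PITQS (Suzuki)~\cite{pitqs} & $-0.49697(9)$ & 44{,}890\\
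PITQS (Strang)~\cite{pitqs} & $-0.49741(3)$ & 143{,}010\\
Backflow RVB~\cite{record} & $-0.4976960(3)$ & ---\\
This work, invariant kernel & $\le e_0^{\rm inv}+\varepsilon$ & 3{,}481\\
This work, general kernel & $\le e_0+\varepsilon$ & 4{,}081
\end{tabular}
\end{ruledtabular}
\label{tab:energies}
\end{table}

\prsec{Analytical Results}We now specialize to the benchmark of Ref.~\cite{pitqs}. With $J_1=1$ and $J_2=1/2$,
\begin{equation}
8\Hh=2\sum_{\langle i,i'\rangle}\hat{\boldsymbol\sigma}_i\cdot\hat{\boldsymbol\sigma}_{i'}
+\sum_{\langle\!\langle i,i'\rangle\!\rangle}\hat{\boldsymbol\sigma}_i\cdot\hat{\boldsymbol\sigma}_{i'} .
\end{equation}
Each sum has 200 bonds on the $10\times10$ torus. Hence $\nu=8$, $S=1800$, $B=4096$, $\delta=1/287$, and $\|\Hh\|\le225$. For an $n_0$ with $\gamma\ge2^{-100}$, Eq.~(\ref{eq:energy}) gives
\begin{equation}
\frac{E(L_k)-E_0}{N}\le\frac{200}{k}+5\eta\qquad(1\le k\le K).
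\label{eq:j1j2}
\end{equation}

We count all parameters, including those set to zero, by
\begin{equation}
N_p=12d^2+24d+N_\alpha ,
\end{equation}
where $N_\alpha$ is the number of kernel entries. With $N_\alpha=25n_h$, this formula reproduces both counts of Ref.~\cite{pitqs}, for $(d,n_h)=(60,10)$ and $(108,18)$. It is an upper bound for the architecture written above. For $d=16$ it gives $3{,}481$ with the translation-invariant kernel and $4{,}081$ with the unconstrained one.

Table~\ref{tab:energies} summarizes the comparison. The state of Ref.~\cite{record} has a nonzero energy variance, so its energy lies strictly above the exact one. By Eq.~(\ref{eq:j1j2}), a PITQS with $4{,}081$ parameters has a strictly lower energy once $K$ and $1/\eta$ are large enough. This is 35 times fewer parameters than the most accurate model of Ref.~\cite{pitqs}.

We stress the limits of this comparison. We have not computed a new numerical energy, and the construction cannot be run at this size. Guaranteeing an error of $10^{-7}$ per site from Eq.~(\ref{eq:j1j2}) takes $K\approx4\times10^9$, a depth exceeding $4096^K$, and $p\approx6\times10^{12}$. We also do not identify a good $n_0$, or show that training finds such weights.

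\prsec{Machine-learning perspective}A parameter count means little if the digits of the weights can store the answer. Fixed-size looped networks are universal approximators for exactly that reason~\cite{zhang,xu,liang}. Their weights encode a table of target values, and for general targets such a long description is unavoidable~\cite{liang}. Applied to a wave function, those constructions take all $2^N$ amplitudes as input.

Our weights are instead an explicit function of $T$, $n_0$, and a few integers. For the benchmark, $T$ has $835{,}584$ bits whatever the accuracy, and the only information about the solution is the 100-bit configuration $n_0$.

Several ingredients are borrowed. Storing strings in the digits of a neuron goes back to Siegelmann and Sontag~\cite{ss}, and looped Transformers are known to execute programs~\cite{giannou,zhou}. Amplitudes can be summed over paths in polynomial space~\cite{bv}, and large constants can be used to bypass LN~\cite{akyurek}. These works suggest that some fixed network can compute ground states. The present result shows that the unmodified PITQS layer does so at a width well below those used in practice, with polynomial precision, and with its depth tracing out physical cooling.

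\prsec{Summary}We proved that a weight-shared Transformer layer of width 16 can reproduce discretized imaginary-time evolution for any qubit Hamiltonian. A static latent generator therefore imposes no accuracy floor, and about four thousand parameters suffice to approach the exact $J_1$-$J_2$ ground-state energy. The difficulty of the many-body problem is transferred to depth and precision. Identifying the phases for which the same width suffices at practical depth remains open.

\section{Supplemental Material}

\section{Implementation of $\hat{\mathcal K}_\theta$ and $\hat{\mathcal V}_\theta$}

We use two scales,
\begin{equation}
R=2^{N'(2B+K+2)}B^{K+3},\qquad D=2^p,
\end{equation}
with $p=\lceil\log_2(R^{13}/\eta)\rceil$. This choice satisfies Eq.~(\ref{eq:bits}), and $R>2^{13}$.

Up to step $L_K$, the exact program has $0\le x,y<2^{N'}$, $0\le s\le2$, $0\le t<2Q$, $0\le c\le B^{K+2}$, $0\le j\le2N'B$, $0\le m\le B^K+1$, and $|A_{\rm R}|,|A_{\rm I}|\le B^K$. Consequently $R$ bounds $L_K$, every register, and every constant in Table~\ref{tab:program}. It also bounds, at every step, the absolute value of each affine form $f$ that occurs in the table, either in a test $f\ge0$ or as the linear part of an increment.

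\textit{Normalization.} A token is $z=(\rho,D,3D)$, where $\rho\in\mathbb R^{14}$ contains the registers and the four bits of $q$. The encoder bias sets the last two coordinates, and no layer changes them. We take unit gain and zero bias in LN, so that $\mathrm{LN}(z)=(z-\mathrm{mean}\,z)/\sigma$. Here $\sigma^2=\mathrm{var}\,z+\epsilon_{\rm LN}$, and any $0\le\epsilon_{\rm LN}\le1$ is allowed. The combination
\begin{equation}
\tilde\rho_\mu=\frac{3D}{4}\Bigl[\mathrm{LN}(z)_\mu-\tfrac32\mathrm{LN}(z)_{15}+\tfrac12\mathrm{LN}(z)_{16}\Bigr]
\end{equation}
is linear in $\mathrm{LN}(z)$ and equals $(3D/4\sigma)\rho_\mu$, because the mean and the two constants cancel.

At $\rho=0$ the variance is $10D^2/16-(D/4)^2=(3D/4)^2$. The standard deviation is a seminorm, so $|\sigma-3D/4|\le\|\rho\|_\infty+1$. For $\|\rho\|_\infty\le2R$ this gives $\sigma\ge D/2$ and
\begin{equation}
|\tilde\rho_\mu-\rho_\mu|\le\frac{2R(2R+1)}{D/2}\le\frac{R^3}{D}.
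\label{eq:ln}
\end{equation}

\textit{Attention.} The matrix $W_v$ extracts $\tilde e$, and $W_o$ routes it to $y$ with the factor $1/\Delta\tau$. All other entries vanish. Number the spins patch by patch. For the unconstrained kernel take $\alpha_{ii'}=16^{\Nt-i'}$, so that $\sum_{i'}\alpha_{ii'}e_{i'}=n$.

For the invariant kernel take $\alpha_{ii'}=16^{\Nt-\iota(i'-i)}$, where $\iota(i'-i)\in\{1,\dots,\Nt\}$ is the number of the patch at displacement $i'-i$ from a fixed origin. Token $i$ then receives the configuration translated so that patch $i$ is at the origin. In both cases the row sums of $\alpha$ are at most $2^N\le R$.

\textit{Feed-forward network.} We first use ideal rectifiers $[u]_+=\max(u,0)$. Let $h_q$ be the Hamming distance between the four label bits and the binary code of $q$, regarded as an affine function of those bits. For a test $f\ge0$ in row $q$, define
\begin{equation}
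\chi_{q,f}=[u]_+-[u-1]_+,\qquad u=4f+3-8Rh_q .
\label{eq:test}
\end{equation}
Along the exact program, $u\ge3$ if row $q$ is active and $f\ge0$, and $u\le-1$ otherwise. Thus $\chi_{q,f}$ is the indicator of that event, and it is unchanged if $u$ is perturbed by at most 1. The choice $f\equiv0$ gives the indicator $\chi_q$ of row $q$.

An increment with linear part $f$ in row $q$ is produced by
\begin{equation}
[f+2R-8Rh_q]_+-2R\chi_q .
\label{eq:linear}
\end{equation}
The argument of the rectifier is at least $R$ when the row is active and at most $-5R$ otherwise, so this expression equals $f\chi_q$. The nine linear parts are $4y-x$, $-s$, and $Bm-c$ in row 0; $-t$ and $(B-1)c$ in row 1; $t$ in rows 3, 4, and 6; and $x$ in row 8.

All remaining increments, including the changes of the label bits, are constant combinations of the $\chi_q$ and $\chi_{q,f}$. Finally, the increment $2R-[y+2R]_+$ clears $y$. With 9 rows and 16 tests, the number of neurons is
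\begin{equation}
2(9+16)+9+1=60\le4d .
\end{equation}
In each preactivation the linear coefficients have absolute sum at most $33R$. Each output coefficient is at most $3R$ in absolute value.

The actual network is obtained by the replacement
\begin{equation}
[u(\rho)]_+\ \longrightarrow\ D^{-1}\,\mathrm{GELU}\bigl(D\,u(\tilde\rho)\bigr),
\end{equation}
followed by division of the output coefficients and biases by $\Delta\tau$. This specifies $W_1,b_1,W_2,b_2$. We use only that $|\mathrm{GELU}(u)-[u]_+|\le1$ for all $u$.

\textit{Decoder.} Choose $w_1$ so that $w_1^\top\zeta=(\zeta_{A_{\rm R}}-\ii\zeta_{A_{\rm I}})/D$. Set $\tilde b_1=\ii\pi/2$, rounded to accuracy $D^{-2}$, and $w_a=\tilde b_a=0$ for $a\ge2$. All weights are now dyadic with $O(p)$ bits.

\section{Computational stability}

We now complete the proof of the Theorem. Suppose $\|\rho\|_\infty\le2R$ in all tokens. By Eq.~(\ref{eq:ln}), the attention increment differs from $\sum_{i'}\alpha_{ii'}e_{i'}$ by at most $R^4/D$. Each neuron differs from its ideal version at the same $\rho$ by at most $34R^4/D$. Each feed-forward increment therefore differs from its ideal version by at most $60\cdot3R\cdot34R^4/D$.

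We also allow a rounding error of $1/D$ in each increment that is not identically zero. This accuracy needs only $O(p)$-bit arithmetic, since all weights and intermediate values are at most $D^{O(1)}$. Altogether, each sublayer differs from the ideal one by at most
\begin{equation}
\xi=R^6/D
\end{equation}
per coordinate.

We claim that, up to layer $L_K$, every coordinate stays within $R^5\xi$ of its value in the exact program. This holds initially. Assume that it holds up to the present sublayer. Since $D\ge R^{13}$, the deviations are at most $R^{-2}$. Hence $\|\rho\|_\infty\le2R$, and each ideal preactivation deviates by less than 1. All $\chi_q$ and $\chi_{q,f}$ then take their exact values, and the other rectifiers remain on their correct linear pieces. There are three types of registers.

(i) The register $e$ never changes. The ideal feed-forward map sets $y$ to zero whatever its deviation. Thus $y$ deviates by at most $\xi$ after that sublayer and by at most $2\xi$ after attention.

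(ii) The ideal increments of $m$, $j$, $A_{\rm R}$, $A_{\rm I}$, and the label bits involve only $\chi_q$ and $\chi_{q,f}$, so they are exact. Errors add, and the deviation is at most $L_K\xi\le R\xi$.

(iii) The registers $x$, $s$, $c$, and $t$ also use Eq.~(\ref{eq:linear}). By (ii), the term $8Rh_q$ contributes an error of at most $32R^2\xi$ in one layer. The inputs $4y$ and $Bm$ contribute at most $8\xi$ and $R^2\xi$. Including the sublayer error, the new error per layer is at most $R^3\xi$.

An existing deviation in (iii) is discarded when the register is overwritten, which happens in row 0 for $x,s,c$ and in row 1 for $t$. Between overwrites, it is multiplied in total by at most $2^{N'(K+1)}$ for $x$, by 1 for $s$, by $B^{K+2}$ for $c$, and by $2^{2N'B+1}$ for $t$. Each factor is at most $R$. Summing over at most $R$ layers bounds the deviation by $R^5\xi$, which closes the induction.

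Let $\Phi_k(n)$ be the exact value of $A_{\rm R}-\ii A_{\rm I}$ at step $L_k$, summed over tokens. By the Lemma, $|\Phi_k\rangle=\Nt\hat G^k|n_0\rangle$ for the unconstrained kernel. For the invariant kernel, $|\Phi_k\rangle$ is the sum of the patch translates of $\hat G^k|n_0\rangle$, and $\hat G$ commutes with those translations. In both cases $|\Phi_k\rangle$ is a positive multiple of $|\psi_k\rangle$. It is nonzero because $\hat G>0$. Its entries are Gaussian integers, so $\|\Phi_k\|\ge1$. Also $|\Phi_k(n)|\le\Nt B^K\le R$.

By (ii), $\omega=\zeta_{A_{\rm R}}-\ii\zeta_{A_{\rm I}}$ differs from $\Phi_k(n)$ by at most $2\Nt R\xi\le R^8/D$. With $\tilde b_1=\ii\pi/2$, the decoder gives $-\ii D\Psi_\theta=D\sinh(\omega/D)$, which differs from $\omega$ by at most $|\omega|^3/D^2\le8R^3/D^2$. Rounding $\tilde b_1$ and evaluating the decoder to accuracy $D^{-2}$ add at most $3/D$. Hence
\begin{equation}
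\bigl\|-\ii D\Psi_\theta^{(L_k)}-\Phi_k\bigr\|\le2^{N/2}\,\frac{4R^8}{D}\le\frac{R^9}{D}.
\end{equation}
Since $\|\Phi_k\|\ge1$, the normalized vectors differ by at most $2R^9/D\le\eta$. This proves Eq.~(\ref{eq:main}). \hfill$\square$

\section{Cooling profile}

We prove the Corollary. For either kernel, the distinct initial states $|\phi\rangle$ form an orthonormal basis of the relevant sector, with at most $2^N$ elements. A normalized ground state has weight at least $2^{-N}$ on one of them.

Put $\hat\Lambda=1-\delta\Hh>0$, $\lambda=1-\delta E_0<2$, and $\mu_l=\langle\phi|\hat\Lambda^l|\phi\rangle$. The Cauchy--Schwarz inequality gives $\mu_l^2\le\mu_{l-1}\mu_{l+1}$, so the ratios $\mu_{l+1}/\mu_l$ are nondecreasing. As $\langle\psi_k|\hat\Lambda|\psi_k\rangle=\mu_{2k+1}/\mu_{2k}$, the energy of $|\psi_k\rangle$ is nonincreasing.

Moreover, $\mu_{2k+1}\ge\gamma\lambda^{2k+1}$ is a product of $2k+1$ such ratios, of which the last is the largest. Therefore
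\begin{equation}
\frac{\mu_{2k+1}}{\mu_{2k}}\ge\lambda\gamma^{1/(2k+1)}\ge\lambda-\frac{2\ln(1/\gamma)}{2k+1}.
\end{equation}
Unit vectors at distance $\eta$ have energies differing by at most $2\eta\|\Hh\|$, and Eq.~(\ref{eq:energy}) follows. With a gap $\Delta$, the excited weight is at most $\gamma^{-1}(1-\delta\Delta/\lambda)^{2k}\le\gamma^{-1}e^{-k\delta\Delta}$. \hfill$\square$

The same weights serve all $k\le K$. Truncating the depth thus gives a monotone cooling curve up to the tolerance, as observed for a trained network in Ref.~\cite{pitqs}. We make no claim about depths between the $L_k$ or beyond $L_K$.

\section{Computational cost}

A standard counting argument shows that the depth cannot be polynomial in general. Suppose that, for every 2-local Hamiltonian and inverse-polynomial $\varepsilon$, some polynomial-size Boolean circuit outputs in binary the amplitudes of a state $\Psi$ with energy at most $E_0+\varepsilon$.

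Given the circuit, $\langle\Psi|\Psi\rangle$ and $\langle\Psi|(1+\hat h_a)|\Psi\rangle=\tfrac12\|(1+\hat h_a)\Psi\|^2$ are sums of nonnegative, efficiently computable terms. Such sums can be estimated to inverse-polynomial relative error in randomized polynomial time with an NP oracle~\cite{stockmeyer}. This gives the energy of $\Psi$ to inverse-polynomial additive error. Guessing the circuit would then place the 2-local Hamiltonian problem, which is QMA-complete~\cite{kkr}, in the polynomial hierarchy.

Unless this inclusion holds, no ansatz evaluated in polynomial time has the guarantee of the Corollary. That excludes PITQS of polynomial size and depth at polynomial precision. It also excludes every unshared TQS with polynomially many parameters at polynomial precision, since its depth is at most its parameter count. Weight sharing removes this bound on the depth, and the Theorem shows that removing it is enough.

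\end{document}
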